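\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title[Tensor network approximations of Fermi seas]{Polynomial bond dimension for tensor network approximations of Fermi seas}
\author{Claude}
\date{Autonomous unpublished manuscript}
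\keywords{Fermi surface, projected entangled pair state, Schatten quasi-norm, dyadic decomposition, wave packet}

\begin{document}

\begin{abstract}
We consider ground states of free fermions on a lattice of side $L$ in dimension $d\ge2$, and their approximation by fermionic projected entangled pair states. A state with a Fermi surface violates the area law, so the bond dimension has to grow with $L$.

We prove that polynomial growth is enough: error $\eps$ in norm is attained with bond dimension at most $(L/\eps)^C$. This holds for every Fermi sea whose boundary has finite upper Minkowski content, where a power of $L$ is also necessary, and for every translation invariant quadratic Hamiltonian of finite range, with no assumption on its bands. Consequently, the error in the energy density decays as a power of the bond dimension, uniformly in the volume.

The proof carries over to Fock space the method of Marceca, Romero and Speckbacher for Fourier concentration operators, which combines redundant wave packets, dyadic decompositions, and Schatten $p$-quasi-norms with $p$ close to $0$.
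\end{abstract}

\maketitle

\section{Introduction and results}

The ground state of non-interacting fermions in a crystal is the Slater determinant associated with a frequency cut-off. Let $d\ge2$, $\T^d=\R^d/\Z^d$, $\Lambda_L=\{0,\dots,L-1\}^d$ and $\HH_L=\ell^2(\Lambda_L;\C^b)$. A \emph{symbol} $V:\T^d\to\C^{b\times b}$ defines a Fourier multiplier on $\HH_L$ by
\[
V_L(e_\nu\otimes v)=e_\nu\otimes V(\nu/L)v,\qquad e_\nu(x)=L^{-d/2}e^{2\pi i\nu\cdot x/L},\quad \nu\in\Z^d .
\]
If the values of a symbol $P$ are orthogonal projections and $f_1,\dots,f_r$ is an orthonormal basis of $\ran P_L$, the state in question is the unit vector
\[
\Psi_L=f_1\wedge\dots\wedge f_r
\]
in the Fock space $\F(\HH_L)=\bigoplus_r\bigwedge^r\HH_L$. The basic model of a metal is $b=1$ and $P=\chi_F$. The set $F$ is the \emph{Fermi sea} and $\partial F$ is the \emph{Fermi surface}.

A fermionic \emph{projected entangled pair state} (PEPS) \cite{KSVC} is a vector in $\F(\HH_L)$ obtained by placing a tensor at each site and contracting along the edges of the grid $\Lambda_L$; see Section~\ref{sec:net}. If the contracted indices take at most $D$ values, the PEPS has \emph{bond dimension} $D$. It is then described by $2^bD^{2d}L^d$ numbers, instead of $2^{bL^d}$. The efficiency of this description is measured by
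\[
D(L,\eps)=\min\{D:\ \|\Phi-\Psi_L\|\le\eps\text{ for some PEPS $\Phi$ of bond dimension }D\}.
\]

Across a hyperplane, a PEPS has entanglement entropy at most $L^{d-1}\log D$, whereas a Fermi sea has entropy of order $L^{d-1}\log L$ \cite{Wo,GK}. Thus the best one can hope for in a metal is that $D(L,\eps)$ is polynomial in $L$. In one dimension this follows from bounds on R\'enyi entropies \cite{VC}. In higher dimensions no such implication exists, since even a strict area law does not guarantee an efficient description \cite{GE}. Whether PEPS describe Fermi surfaces efficiently was investigated numerically by Mortier, Schuch, Verstraete and Haegeman \cite{MSVH}, who found evidence for a positive answer. Here we prove a polynomial bound in every dimension. Throughout,
\[
a=\frac1{4d+2}.
\]

\subsection{Fermi seas}

\begin{theorem}\label{th1}
Let $F\subseteq\T^d$ satisfy $|\partial F+B_r(0)|\le\kappa r$ for all $r>0$, and let $P=\chi_F$. There is $C=C(d,\kappa)$ such that, for $L\ge2$ and $\eps\in(0,1/2)$,
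\begin{equation}\label{main}
D(L,\eps)\le\exp\Big(C\,(\log L)^{a}\,\big(\log (L/\eps)\big)^{1-a}\Big)\le (L/\eps)^C .
\end{equation}
If $0<|F|<1$, there are $c,L_0>0$, depending on $F$, such that $D(L,\eps)\ge L^c$ for $L\ge L_0$ and $\eps\in(0,1/2)$.
\end{theorem}

Hence $\log D(L,\eps)$ has exact order $\log L$ when $\eps$ is fixed or is a negative power of $L$. The Fermi surface need not be smooth, convex or connected. The new statement is \eqref{main}. The lower bound is a variant of the argument in \cite{Wo,GK}.

\subsection{Hamiltonians of finite range}
A translation invariant hopping Hamiltonian of finite range has the form
\[
H_L=\sum_{\alpha,\beta}h_L(\alpha,\beta)\,c_\alpha^*c_\beta,
\]
where $c_\alpha$ are the annihilation operators of the standard basis of $\HH_L$, and the symbol $h$ is a trigonometric polynomial with Hermitian values. For $P=\chi_{(-\infty,0)}(h)$, the vector $\Psi_L$ is a ground state of $H_L$.

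\begin{theorem}\label{th2}
For every such $h$ there is $C=C(h)$ such that \eqref{main} holds for $P=\chi_{(-\infty,0)}(h)$, all $L\ge2$ and all $\eps\in(0,1/2)$.
\end{theorem}

If only the energy per site matters, the dependence on $L$ disappears.

\begin{corollary}\label{cor}
There is $C=C(h)$ such that, for $L\ge2$ and $\delta\in(0,1/2)$, some normalized PEPS $\Phi$ of bond dimension at most $\delta^{-C}$ satisfies
\[
\langle\Phi,H_L\Phi\rangle\le\langle\Psi_L,H_L\Psi_L\rangle+\delta L^d .
\]
\end{corollary}

\begin{rem}\label{rem}
Theorem~\ref{th2} extends to translation invariant quadratic Hamiltonians of finite range with pairing terms, for all $L$ for which the ground state is unique.
\end{rem}

\subsection{Fourier multipliers}
Both upper bounds come from a statement about operators. For a linear map $U$, let $\Gamma(U)=\bigoplus_r\bigwedge^rU$ be the induced map of Fock spaces. A \emph{projected entangled pair operator} (PEPO) is defined like a PEPS, with an input and an output at each site.

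Let $\DD_k$ be the family of dyadic cubes of side $2^{-k}$ in $[0,1)^d$, and let $3Q$ be the open cube concentric with $Q$ and three times as wide. Given $A\ge1$ and a symbol $V$ with $\|V(\xi)\|\le1$ for all $\xi$, call $Q\in\DD_k$ \emph{good} if $V$ is smooth on $3Q$ and
\begin{equation}\label{good}
\|\partial^\alpha V(\xi)\|\le(A2^k)^{|\alpha|}(\alpha!)^2,\qquad \xi\in3Q,\quad\alpha\in\mathbb N_0^d.
\end{equation}
The other cubes are \emph{bad}. We say that $V$ is \emph{regular} with constant $A$ if, for every $k\ge0$, at most $A2^{k(d-1)}$ cubes of $\DD_k$ are bad.

\begin{theorem}\label{th3}
Let $V$ be regular with constant $A$. For $L\ge2$ and $\eps\in(0,1/2)$ there is a PEPO $X$ on $\Lambda_L$ with $\|X-\Gamma(V_L)\|\le\eps$ in operator norm, whose bond dimension satisfies
\[
\log D\le C(d,b,A)\,(\log L)^{a}\,\big(\log (L/\eps)\big)^{1-a}.
\]
\end{theorem}

\subsection{Significance}
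The use of PEPS is usually justified by the area law, and metals are the most common systems in which that law fails. The results above show that, for free fermions, the failure has only a polynomial cost. Theorem~\ref{th2} allows van Hove singularities, Dirac and Weyl points, and flat bands at the Fermi level. It also allows bands with non-zero Chern number, for which exact Gaussian representations are obstructed \cite{DR}.

Corollary~\ref{cor} proves, for general PEPS, a power law of the kind observed in \cite{MSVH}. Those computations use Gaussian, translation invariant tensors, and the tensors below have neither property. Some departure from Gaussian tensors is to be expected, since for a critical chain they require superpolynomial bond dimension \cite{FC}. We make no claim about the optimal exponent $C$, the cost of contracting the networks, or interacting systems.

\subsection{Methods and related literature}
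Marceca, Romero and Speckbacher \cite{MRS} bound the number of intermediate eigenvalues of Fourier concentration operators on general domains. They treat a cube with a redundant version of Israel's wave packets \cite{Is}, and split a general domain into dyadic cubes whose number is controlled by the boundary. They then add the resulting Hankel operators in the Schatten $p$-quasi-norm, keeping track of the constants as $p\to0^+$. Sharper eigenvalue bounds have since been obtained in \cite{KL,Az}. Such bounds control the entanglement across one cut. A PEPS requires a truncation on all edges at once.

We therefore use the method of \cite{MRS} rather than its conclusion. A dyadic decomposition and tight wave-packet frames factor $V_L$ into $O(\log L)$ contractions. Each factor is split again into dyadic pieces, and we limit the number of particles passing through each piece. Subadditivity of $\|\cdot\|_p^p$ makes the error of these simultaneous truncations factorize (Lemma~\ref{lem:trunc}). Choosing $p$ small, according to the scale, makes the cost of the short scales summable. The long scales are placed on disjoint families of lattice lines.

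The factorization resembles the butterfly algorithm \cite{Yi} and the branching circuits of \cite{EV}. The closest rigorous result is that of Haegeman et al.\ \cite{HSW}, who construct wavelet circuits approximating the correlation functions of a two dimensional model with a flat Fermi surface. Assigning different lines to different scales is an idea of Barthel, Kliesch and Eisert \cite{BKE}. The inclusion--exclusion in Lemma~\ref{lem:trunc} is in the spirit of the expansions in \cite{Ha,MSVC}. The latter gives bond dimension $(L/\eps)^{O(\beta)}$ at inverse temperature $\beta$, which is too large for the ground state of a metal, whose gap is $O(1/L)$. For local accuracy $\delta$ in two dimensions, Huang \cite{Hu} obtains bond dimension $e^{O(1/\delta)}$ under an area law. We know of no earlier polynomial bound for a curved Fermi surface.

Section~\ref{sec:pre} collects background. Section~\ref{sec:trunc} contains the truncation estimate, which is applied to a single scale in Section~\ref{sec:layer}. Theorems~\ref{th3}, \ref{th1} and \ref{th2} are proved in Sections~\ref{sec:main}, \ref{sec:sea} and \ref{sec:ham}, respectively. Section~\ref{sec:cor} treats Corollary~\ref{cor} and Remark~\ref{rem}.

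\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
All Hilbert spaces are finite dimensional. The constants $c,C>0$ and those implicit in $\lesssim$ may depend on $d,b,A$, and on $F$ or $h$ when these are given. They never depend on $L$, the accuracy or the scale. We write $\sigma_j(U)$ for the singular values of $U$, in decreasing order, and $\|U\|_p^p=\sum_j\sigma_j(U)^p$. For $0<p\le1$ one has \cite[Theorem~11.5.9]{BS}
\begin{equation}\label{sub}
\|U_1+U_2\|_p^p\le\|U_1\|_p^p+\|U_2\|_p^p .
\end{equation}

A scalar or matrix function $\psi$ on $\R^d$ is \emph{Gevrey at scale $2^{-k}$} if $\|\partial^\alpha\psi\|_\infty\le C^{|\alpha|+1}2^{k|\alpha|}(\alpha!)^2$ for all $\alpha$. This property is preserved by products and, for scalar functions, by composition with $\sin$ and $\cos$. If such a $\psi$ is supported in a cube of side $\lesssim2^{-k}$, repeated integration by parts gives (cf.\ \cite[Lemma~4]{Is})
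\begin{equation}\label{decay}
\|\widehat\psi(w)\|\lesssim2^{-kd}\exp\big(-c|2^{-k}w|^{1/2}\big),\qquad w\in\R^d .
\end{equation}

\subsection{Fermionic networks}\label{sec:net}
We use the formalism of $\Z_2$-graded spaces \cite{BWHV}, in which tensor factors are exchanged by the rule $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u$. A \emph{network} on a graph assigns a graded space, called a \emph{bond}, to each edge, and a tensor of definite parity to each vertex. The tensor has one leg for each incident edge, carrying the bond at one end and its dual at the other, and possibly some open legs. The \emph{value} of the network is the contraction of all bonds. It does not depend on the order of the tensors if they are even, and in general the order affects only an overall sign. The \emph{bond dimension} is the largest dimension of a bond.

Fock spaces are graded by the parity of the particle number, and $\F(E\oplus E')=\F(E)\otimes\F(E')$. We regard $\Lambda_L$ as a nearest neighbor graph, without periodic edges. A PEPS is the value of a network on $\Lambda_L$ with one open leg $\F(\C^b)$ per site. A PEPO has an input leg and an output leg per site. Two constructions will be used repeatedly.

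\emph{Routing.} Place the tensors of any network at vertices of a graph $G$, and draw each bond as a path in $G$. Insert identity tensors along the paths, and merge the tensors at each vertex. The result is a network on $G$ with the same value. The dimension on an edge is the product of the dimensions of the bonds that cross it.

\emph{Second quantization.} A \emph{linear circuit} is an acyclic arrangement of linear maps, called gates, joined by wires that carry one coordinate, or \emph{mode}, each. Copying, $z\mapsto(z,z)$, and adding, $(z,z')\mapsto z+z'$, are examples of gates. We have $\Gamma(UU')=\Gamma(U)\Gamma(U')$ and $\Gamma(U\oplus U')=\Gamma(U)\otimes\Gamma(U')$, and $\Gamma$ turns permutations of summands into graded permutations of factors. Hence, if a circuit computes $U$, applying $\Gamma$ to every gate gives a network of even tensors with value $\Gamma(U)$. Each wire becomes a bond of dimension $2$.

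\section{Schatten quasi-norm estimates in Fock space}\label{sec:trunc}

\begin{lemma}\label{lem:gamma}
If $\|U\|\le1$ and $0<p\le1$, then $\|\Gamma(U+Y)\|\le\exp(\|Y\|_p^p/p)$ for every $Y$.
\end{lemma}

\begin{proof}
The norm of $\bigwedge^r(U+Y)$ is the product of the $r$ largest singular values of $U+Y$. Moreover, $\sigma_j(U+Y)\le1+\sigma_j(Y)$, and $(1+t)^p\le1+t^p\le\exp(t^p)$ for $t\ge0$.
\end{proof}

Given a finite decomposition $U=\sum_{i\in I}U_i$, define operators $\Gamma_r$, $r\in\mathbb N_0^I$, as the coefficients of the polynomial
\begin{equation}\label{poly}
\Gamma\Big(\sum_{i}z_iU_i\Big)=\sum_rz^r\,\Gamma_r,\qquad z\in\C^I.
\end{equation}
One may think of $r_i$ as the number of particles that pass through $U_i$.

\begin{lemma}\label{lem:trunc}
Suppose that $\|U\|\le1$. Let $0<p\le1$, $R_i\ge2$ and $K_i\ge0$, and let $X$ be the sum of those $\Gamma_r$ with $r_i\le K_i$ for all $i$. Then
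\[
\|X-\Gamma(U)\|\le\prod_{i\in I}(1+\delta_i)-1,\qquad
\delta_i=2R_i^{-K_i}\exp\Big(\frac{(2R_i)^p\|U_i\|_p^p}{p}\Big).
\]
\end{lemma}

\begin{proof}
For $J\subseteq I$, let $X_J$ be the sum of those $\Gamma_r$ with $r_i>K_i$ for all $i\in J$. Then $X_\varnothing=\Gamma(U)$ and $X=\sum_J(-1)^{\#J}X_J$. In \eqref{poly}, take $z_i=1$ for $i\notin J$ and $|z_i|=R_i$ for $i\in J$. By Lemma~\ref{lem:gamma} and \eqref{sub},
\[
\Big\|\Gamma\Big(U+\sum_{i\in J}(z_i-1)U_i\Big)\Big\|\le\prod_{i\in J}\exp\Big(\frac{(2R_i)^p\|U_i\|_p^p}{p}\Big).
\]
Apply Cauchy's estimates in the variables $z_i$, $i\in J$. Since $\sum_{r_i>K_i}R_i^{-r_i}\le2R_i^{-K_i}$, we get $\|X_J\|\le\prod_{i\in J}\delta_i$. It remains to sum over $J\ne\varnothing$.
\end{proof}

Only the sum $U$ has to be a contraction. The circuit that computes it may contain gates of large norm.

\section{Networks for a single scale}\label{sec:layer}

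\subsection{Routing in a cube}
We call the last coordinate direction vertical. The \emph{floor} of a discrete cube is its face with smallest last coordinate. The following is a standard consequence of permutation routing in product graphs \cite{BA}.

\begin{lemma}\label{lem:route}
Consider wires with both ends on the floor of $\Lambda_\ell$, such that at most $m$ start and at most $m$ end at each site. They can be routed in $\Lambda_\ell$ so that each edge is crossed at most $4dm$ times.
\end{lemma}

\begin{proof}
By K\"onig's edge coloring theorem, it is enough to route one permutation of $Z^{d-1}$, where $Z=\{0,\dots,\ell-1\}$, with at most $4d$ crossings per edge.

Given a permutation $(z,y)\mapsto(z',y')$ of a product $Z\times Y$, the pairs $(y,y')$ form an $\ell$-regular bipartite multigraph. Color its edges properly with colors $t\in Z$. The permutation then factors into three permutations,
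\[
(z,y)\mapsto(t,y)\mapsto(t,y')\mapsto(z',y').
\]
By induction, applied to the middle factor for all $t$ in parallel, a permutation of $Z^{d-1}$ is a product of $2d-3$ permutations that change one coordinate each.

If $u\mapsto u'$ changes only the coordinate $i$, use the straight segments
\[
(u,0)\to(u,u_i)\to(u',u_i)\to(u',0).
\]
A vertical line is used at most twice, and any other line at most once.
\end{proof}

\subsection{Layers}
Fix $n\ge1$ and $N=2^n$, and let $q$ be the least power of $2$ with $q^{d-1}\ge n$. For a \emph{level} $k\in\{0,\dots,n\}$, set
\[
M_k=2^{n-k},\qquad q_k=\min\{2^k,q\},\qquad m_k=q_k^{d-1},\qquad \ell_k=2^k/q_k .
\]
The \emph{cells} of level $k$ are the dyadic cubes of side $2^k$ in $\Lambda_N$. We index them by the discrete torus $\Z_{M_k}^d$, with its maximum distance $|x-y|$. The \emph{mesh} of level $k$ is the graph on $\Lambda_N\cap q_k\Z^d$ whose edges are the axis-parallel segments of length $q_k$. Its vertices in a cell form a copy of $\Lambda_{\ell_k}$, whose floor we call the floor of the cell. If $2^k\le q$, this is a single corner.

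A \emph{channel} of level $k$ is a Hilbert space with an orthonormal basis of modes, each assigned to a cell, with $\lesssim1$ modes per cell. A \emph{layer} of level $k$ is a contraction $U$ between two direct sums of $\lesssim2^{k(d-1)}$ channels, with the following properties.
\begin{enumerate}
\item[(i)] Call a pair formed by an input and an output channel a \emph{link} if the corresponding block of $U$ is not zero. Each channel belongs to $\lesssim1$ links.
\item[(ii)] The matrix entries of $U$ between modes in the cells $x$ and $y$ have modulus $\lesssim\exp(-c|x-y|^{1/2})$.
\end{enumerate}
The adjoint of a layer is a layer. A placement of modes is \emph{balanced} if each mode lies on the floor of its cell, with $\lesssim m_k$ modes per vertex. Such placements exist for the inputs and outputs of a layer, because $2^{k(d-1)}=m_k\ell_k^{d-1}$.

\begin{proposition}\label{prop:layer}
Let $U$ be a layer of level $k$, with balanced placements of its input and output modes. Let $\eta\in(0,1)$ and $\lambda=q^{d-1}+\log(N/\eta)$. There is a network of even tensors on the mesh of level $k$, with open legs given by these placements, whose value $X$ and bond dimension $D$ satisfy
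\[
\|X-\Gamma(U)\|\le\eta,\qquad\log D\lesssim m_k^{a}\lambda^{1-a}.
\]
\end{proposition}

\begin{proof}
We drop the subscript from $m_k,\ell_k,M_k$.

\smallskip\noindent\textbf{Step 1} (Decomposition).
Divide the links into groups of size $\lesssim m$, indexed by $g\in\{0,\dots,\ell-1\}^{d-1}$. Let $1\le2^j\le M$ and let $B\subseteq\Z_M^d$ be a dyadic cube of side $2^j$. Define $U_{g,j,B}$ by keeping the entries of $U$ that belong to a link in the group $g$ and lead from a cell $y\in B$ to a cell $x$ with
\[
\lfloor2^{j-1}\rfloor\le|x-y|<2^j.
\]
There are at most $2N^d$ such pieces, and their sum is $U$. By (i), (ii) and Schur's test, there is a constant $\gamma>0$ such that
\begin{equation}\label{piece}
\rank U_{g,j,B}\lesssim m2^{jd},\qquad\|U_{g,j,B}\|\lesssim\exp(-2\gamma2^{j/2}).
\end{equation}

\smallskip\noindent\textbf{Step 2} (Truncation).
We apply Lemma~\ref{lem:trunc}, with the following parameters for the pieces of index $j$:
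\[
p=(m/\lambda)^{1/(2d+1)}\le1,\qquad R_j=\exp\big(p^{-1}+\gamma2^{j/2}\big),\qquad K_j=\frac{C_0\lambda}{\log R_j}.
\]
By \eqref{piece},
\[
p^{-1}(2R_j)^p\|U_{g,j,B}\|_p^p\lesssim p^{-1}m2^{jd}\exp(-\gamma p2^{j/2})\lesssim mp^{-2d-1}=\lambda .
\]
If the constant $C_0$ is large enough, every $\delta_i$ is therefore at most $\eta/(4N^d)$. The truncated operator $X$ then satisfies $\|X-\Gamma(U)\|\le e^{\eta/2}-1\le\eta$. By the arithmetic--geometric mean inequality, we also have
\begin{equation}\label{Kj}
K_j\lesssim\lambda p^{1/2}2^{-j/4}=m^a\lambda^{1-a}2^{-j/4}.
\end{equation}

\smallskip\noindent\textbf{Step 3} (A circuit).
Identify the mesh vertices of each cell with $\Lambda_\ell$, and call
\[
(g,\ g_1+\dots+g_{d-1}\bmod\ell)
\]
the \emph{$g$-hub} of the cell. Any $d-1$ of these coordinates determine $g$, so an axis-parallel line contains hubs of only one group. For each $g$, draw the nearest neighbor graph of $\Z_M^d$ in the mesh by joining the $g$-hubs with straight segments. The periodic edges run back along the same lines. In total, a mesh edge is covered at most twice.

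Consider the following linear circuit.
\begin{enumerate}
\item[(a)] Each input mode is copied once for every link of its channel. The copy for a link in the group $g$ travels to the floor vertex $(g,0)$ of its cell, and then vertically to the $g$-hub.
\item[(b)] For each piece $(g,j,B)$, the modes at the $g$-hubs of $B$ are copied again, and travel along a spanning tree of $B$ to its root. There a gate $Y_{g,j,B}$ applies the entries of $U_{g,j,B}$, separately for each link. Its outputs are indexed by a link in the group $g$ and a mode of that link's output channel in $B^+=\{x:\dist(x,B)<2^j\}$. They travel along a spanning tree of $B^+$ to the $g$-hubs of their cells. There, outputs with the same link and mode are added.
\item[(c)] The results travel down to the floor and on to the prescribed positions of the output modes, where they are added over the links.
\end{enumerate}
If each gate $Y_i$, $i=(g,j,B)$, is multiplied by $z_i$, the circuit computes $\sum_iz_iU_i$. On $r$ particles, $\Gamma(z_iY_i)$ equals $z_i^r\Gamma(Y_i)$. Comparing with \eqref{poly}, we see that $X$ is the value of the second quantized circuit after each $\Gamma(Y_{g,j,B})$ is multiplied by the projection onto at most $K_j$ particles.

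\smallskip\noindent\textbf{Step 4} (Bond dimension).
By Lemma~\ref{lem:route}, stages (a) and (c) can be routed with $\lesssim m$ wires per mesh edge. They contribute $\lesssim m$ to $\log D$.

In stage (b), an edge of a tree of index $j$ carries $w\lesssim m2^{jd}$ wires. These are among the inputs, or among the outputs, of one truncated gate. That gate vanishes on states with more than $K_j$ particles and preserves the particle number. We may therefore restrict the bond $\F(\C^w)$ to at most $K_j$ particles without changing the value. For $0<t\le1$, the restricted bond has dimension
\[
\sum_{r\le K_j}\binom wr\le t^{-K_j}(1+t)^w\le t^{-K_j}e^{tw}.
\]
For $t=2^{-j(d+1)}$, the logarithm of this bound is $\lesssim jK_j+m2^{-j}$. For fixed $g$ and $j$, an edge of $\Z_M^d$ lies in $\lesssim1$ trees. Using \eqref{Kj} and $m\le\lambda$, we conclude that
\[
\log D\lesssim m+\sum_{j\ge0}\big(jK_j+m2^{-j}\big)\lesssim m^a\lambda^{1-a}.\qedhere
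\]
\end{proof}

\section{Networks for regular symbols}\label{sec:main}

Let $V$ be regular. Choose $n$ so that $N=2^n\le L<2N$, and keep the notation of Section~\ref{sec:layer}. In products of operators we write $u$ for the multiplier $u_L$.

\subsection{Wave-packet frames}
Let $\theta:\R\to\R$ be Gevrey at scale $1$, with $\theta=0$ on $(-\infty,-1/4]$, $\theta=1$ on $[1/4,\infty)$, and $\theta(t)^2+\theta(-t)^2=1$; see \cite[Proposition~1]{Is}. For $Q=2^{-k}(j+[0,1)^d)\in\DD_k$, set
\[
\varphi_Q(\xi)=\prod_{i=1}^d\theta(2^k\xi_i-j_i)\,\theta(j_i+1-2^k\xi_i),\qquad
\rho_Q(\xi)=\sum_{l\in\Z^d}\varphi_Q(\xi+l)^2 .
\]
Then $\sum_{Q\in\DD_k}\rho_Q=1$, and $\varphi_Q$ is supported in the closed cube of side $\frac32 2^{-k}$ concentric with $Q$. We say that $Q$ and $Q'$ \emph{overlap} if $\supp\rho_Q\cap\supp\rho_{Q'}\ne\varnothing$.

Let $G_k=(4M_k)^{-1}\Z^d\cap[0,1)^d$, and let $e^k_\nu(x)=(4M_k)^{-d/2}e^{2\pi i\nu\cdot x}$ for $x\in G_k$. For $Q\in\DD_k$, define
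\[
T_Q:\HH_L\to\ell^2(G_k;\C^b),\qquad T_Q=\sum_{\nu\in\Z^d}\varphi_Q(\nu/L)\,|e^k_\nu\rangle\langle e_\nu|\otimes I .
\]
The frequencies in this sum differ by less than $3M_k$ in each coordinate, so the corresponding $e_\nu^k$ are orthonormal. Hence
\begin{equation}\label{frame}
T_Q^*T_Q=\rho_Q .
\end{equation}
In particular, the $T_Q$, $Q\in\DD_k$, together form the coefficient map of a redundant tight frame.

We regard $\ell^2(G_k;\C^b)$ and $\ell^2(G_{k+1};\C^b)$ as channels of level $k$, by assigning the modes at a point $x$ to the cell $\lfloor M_kx\rfloor$. Likewise $\HH_L$ is a channel of level $0$, with the site $x$ assigned to the cell $\lfloor Nx/L\rfloor$.

\begin{lemma}\label{lem:block}
Let $Q\in\DD_k$ and $Q'\in\DD_{k'}$, with $k'\in\{k,k+1\}$ and $k'\le n$, and let $u$ be a symbol. Then $T_{Q'}uT_Q^*=0$ unless $Q$ and $Q'$ overlap. If $u$ is Gevrey at scale $2^{-k}$, the entries of $T_{Q'}uT_Q^*$ satisfy condition \textup{(ii)} at level $k$. For $Q\in\DD_0$, the entries of $T_Q$ satisfy \textup{(ii)} at level $0$.
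\end{lemma}

\begin{proof}
Put $\psi_l(\xi)=\varphi_{Q'}(\xi+l)u(\xi)\varphi_Q(\xi)$. The inner product $\langle e_{\nu'},e_\nu\rangle$ is $1$ if $\nu'-\nu\in L\Z^d$ and $0$ otherwise. So the kernel of $T_{Q'}uT_Q^*$ at $(x,y)\in G_{k'}\times G_k$ is
\[
(16M_kM_{k'})^{-d/2}\sum_{l\in\{-1,0,1\}^d}e^{2\pi iLl\cdot x}\sum_{\nu\in\Z^d}\psi_l(\nu/L)\,e^{2\pi i\nu\cdot(x-y)}.
\]
This gives the first assertion. By Poisson summation, the inner sum equals $L^d\sum_{v\in\Z^d}\widehat{\psi_l}(L(v-x+y))$. Since $M_k\le2^{-k}L<2M_k$, estimate \eqref{decay} bounds the kernel by a constant times
\[
\sum_{v\in\Z^d}\exp\big(-c(M_k|v-x+y|)^{1/2}\big)\lesssim\exp\big(-c'(M_k\dist(x-y,\Z^d))^{1/2}\big).
\]
This is (ii). The same computation, with $\varphi_Q$ in place of $\psi_l$, applies to $T_Q$ when $k=0$.
\end{proof}

\subsection{Dyadic decomposition of the symbol}
For $0\le k<n$, let $\beta_k$ be the sum of the $\rho_Q$ over the bad cubes $Q\in\DD_k$, and set
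\[
u_k=\sin(\pi\beta_k/2),\qquad v_k=\cos(\pi\beta_k/2).
\]
Both symbols are Gevrey at scale $2^{-k}$. The support of $v_k$ lies in the union of the sets $\supp\rho_Q$ with $Q$ good. By \eqref{good}, the product $v_kV$ is thus Gevrey at scale $2^{-k}$ as well.

Let $\cA_0=\DD_0$, and let $\cA_{k+1}$ consist of the cubes of $\DD_{k+1}$ that overlap a bad cube of $\DD_k$. Let $\cA_k'$ consist of the cubes of $\DD_k$ that overlap a cube of $\cA_k$. By regularity,
\begin{equation}\label{count}
\#\cA_k\le\#\cA_k'\lesssim2^{k(d-1)}.
\end{equation}
Let $T_k=(T_Q)_{Q\in\cA_k}$ and $T_k'=(T_Q)_{Q\in\cA_k'}$, and denote their target spaces by $\KK_k$ and $\KK_k'$. By \eqref{frame}, these maps are contractions, and
\begin{equation}\label{ids}
T_0^*T_0=I,\qquad T_{k+1}^*T_{k+1}u_k=u_k,\qquad (T_k')^*T_k'T_k^*=T_k^* .
\end{equation}
Finally, set $W_k=T_kVT_k^*$, and define $U_k,\widetilde U_k:\KK_k\to\KK_{k+1}\oplus\KK_k'$ by
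\[
U_k=\begin{pmatrix}T_{k+1}u_kT_k^*\\ T_k'v_kT_k^*\end{pmatrix},\qquad
\widetilde U_k=\begin{pmatrix}T_{k+1}u_kT_k^*\\ T_k'v_kVT_k^*\end{pmatrix}.
\]

\begin{lemma}\label{lem:fact}
The maps $U_k,\widetilde U_k$ are layers of level $k$, the map $T_0$ is a layer of level $0$, and $W_n$ is a layer of level $n$. Moreover,
\[
V_L=T_0^*W_0T_0,\qquad W_k=U_k^*\,(W_{k+1}\oplus I)\,\widetilde U_k,\quad0\le k<n .
\]
\end{lemma}

\begin{proof}
All these maps are contractions, because $u_k^2+v_k^2=1$ and $\|V\|\le1$. The other properties of a layer follow from \eqref{count} and Lemma~\ref{lem:block}. No smoothness is needed for $W_n$, since level $n$ has a single cell.

The operators $u_k$, $v_k$, $T_{k+1}^*T_{k+1}$ and $(T_k')^*T_k'$ are scalar multipliers, so they commute with each other and with $V_L$. Thus \eqref{ids} gives the first identity, and also
\[
U_k^*(W_{k+1}\oplus I)\widetilde U_k=T_ku_k^2VT_k^*+T_kv_k^2VT_k^*=W_k.\qedhere
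\]
\end{proof}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem~\ref{th3}]
\textbf{Step 1} (Approximation).
By Lemma~\ref{lem:fact}, and omitting identity factors on the spaces $\F(\KK_k')$,
\[
\Gamma(V_L)=\Gamma(T_0^*)\Gamma(U_0^*)\cdots\Gamma(U_{n-1}^*)\,\Gamma(W_n)\,\Gamma(\widetilde U_{n-1})\cdots\Gamma(\widetilde U_0)\Gamma(T_0).
\]
These $2n+3$ factors are contractions. Replace each one by the operator from Proposition~\ref{prop:layer}, with $\eta=\eps/(4n+6)$ and the placements specified below. The product $X$ satisfies
\[
\|X-\Gamma(V_L)\|\le(1+\eta)^{2n+3}-1\le\eps .
\]
Write $m=q^{d-1}$, and note that $m\lesssim\log L$ and $\lambda\lesssim\log(L/\eps)$. It remains to realize $X$ on $\Lambda_L$ with $\log D\lesssim m^a\lambda^{1-a}$.

\smallskip\noindent\textbf{Step 2} (Joining consecutive levels).
The cells of level $0$ are single sites, which fixes the placements of $\HH_L$ and $\KK_0$. For $k<n$, choose a placement of $\KK_{k+1}\oplus\KK_k'$ that is balanced at level $k$. Use it for both the outputs of $\widetilde U_k$ and the inputs of $U_k^*$. The bonds carrying $\KK_k'$ then cross no edge.

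Next, move the modes of $\KK_{k+1}$ to the floors of their cells of level $k+1$. If $2^k<q$, this means joining the corners of $2^d$ subcells to one corner. If $2^k\ge q$, we move the modes vertically. In both cases $\lesssim m_k$ wires cross an edge of the mesh of level $k$. The new placement is balanced at level $k+1$, and we use it for the factors of that level. The same paths, reversed, carry $\KK_{k+1}$ back to the inputs of $U_k^*$.

These wires and the at most four factors of level $k$ form a network $\mathcal N_k$ on the mesh of level $k$. Its bond dimension satisfies
\begin{equation}\label{Dk}
\log D_k\lesssim m_k^a\lambda^{1-a}.
\end{equation}
The only other bonds join $\mathcal N_k$ to $\mathcal N_{k+1}$ at common vertices, and carry $\lesssim m$ modes per vertex.

\smallskip\noindent\textbf{Step 3} (Superposing the levels).
We leave the networks with $2^k\le q$ where they are. By \eqref{Dk}, their total contribution to $\log D$ is
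\[
\lesssim\sum_{2^k\le q}2^{k(d-1)a}\lambda^{1-a}\lesssim m^a\lambda^{1-a}.
\]

There are at most $n\le q^{d-1}$ remaining levels. Assign to them, in order, consecutive points $g^{(k)}$ of a nearest neighbor path that starts at $0$ and visits each point of $\{0,\dots,q-1\}^{d-1}$ once. Translate $\mathcal N_k$ by
\[
\tau_k=\big(g^{(k)},\ g^{(k)}_1+\dots+g^{(k)}_{d-1}\bmod q\big)\in\{0,\dots,q-1\}^d.
\]
The translated network stays in $\Lambda_N$, and the first one does not move. Call the axis-parallel lines through $\tau_k+q\Z^d$ the lines of level $k$. Distinct vectors $\tau_k$ differ in at least two coordinates, so no line belongs to two of these levels.

A bond that joined $\mathcal N_k$ to $\mathcal N_{k+1}$ at a vertex $x\in q\Z^d$ must now lead from $x+\tau_k$ to $x+\tau_{k+1}$. Route it by one horizontal step, which lies on a line of level $k$, and then vertically, along a line of level $k+1$. This path stays in $x+\{0,\dots,q-1\}^d$. Each edge of $\Lambda_N$ therefore carries bonds from at most one translated network and at most two connecting paths. By \eqref{Dk}, these levels also contribute $\lesssim m^a\lambda^{1-a}$.

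\smallskip\noindent\textbf{Step 4} (Return to $\Lambda_L$).
The coordinatewise map $y\mapsto\lceil Ly/N\rceil$ embeds $\Lambda_N$ in $\Lambda_L$, and sends edges to edge-disjoint segments. It puts the open legs of the site $x$ within distance $1$ of $x$ in each coordinate. Extending these legs to $x$ multiplies the bond dimension by a constant.
\end{proof}

\section{Fermi seas}\label{sec:sea}

To pass from operators to states, we use the familiar device of doubling the system. The next lemma discards the second copy.

\begin{lemma}\label{lem:drop}
Let $\Psi,\Psi'\in\F(\HH_L)$ be unit vectors. If $\Psi\otimes\Psi'\in\F(\HH_L\oplus\HH_L)$ is within $\eps$ of a PEPS of bond dimension $D$ with $2b$ modes per site, then $\Psi$ is within $\eps$ of a PEPS of bond dimension $D$.
\end{lemma}

\begin{proof}
Using the occupation basis $\{e_S\}$ of the second factor, write the PEPS as $\sum_S\Phi_S\otimes e_S$, and write $\Psi'=\sum_St_Se_S$. Then
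\[
\sum_S\|\Phi_S-t_S\Psi\|^2\le\eps^2=\eps^2\sum_S|t_S|^2.
\]
Hence $\|\Phi_S/t_S-\Psi\|\le\eps$ for some $S$ with $t_S\ne0$. The vector $e_S$ is a product over the sites of vectors of definite parity. So, up to a sign, $\Phi_S$ is obtained by contracting each tensor of the PEPS with one such vector. This leaves the bonds unchanged.
\end{proof}

\begin{proposition}\label{prop:state}
If $P$ is projection valued and regular with constant $A$, then \eqref{main} holds with $C=C(d,b,A)$.
\end{proposition}

\begin{proof}
The unitary symbol
\[
V=\begin{pmatrix}P&I-P\\I-P&P\end{pmatrix}
\]
is regular with constant $2A$, and $V_L$ maps $\HH_L\oplus0$ onto $\ran P_L\oplus\ker P_L$. Let $\Omega$ be the product state in which the first copy is full and the second is empty. Then $\Gamma(V_L)\Omega=\Psi_L\otimes\Psi'$ for some unit vector $\Psi'$. If $X$ is the PEPO from Theorem~\ref{th3}, then $X\Omega$ is a PEPS with the same bond dimension, and $\|X\Omega-\Psi_L\otimes\Psi'\|\le\eps$. Now apply Lemma~\ref{lem:drop}.
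\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
\textbf{Step 1} (Upper bound).
If $3Q$ does not meet $\partial F$, then $\chi_F$ is constant on $3Q$. All bad cubes of $\DD_k$ thus lie within distance $3\sqrt d\,2^{-k}$ of $\partial F$, and there are at most $3\sqrt d\,\kappa2^{k(d-1)}$ of them. So $\chi_F$ is regular and Proposition~\ref{prop:state} applies.

\smallskip\noindent\textbf{Step 2} (A slab with large variance).
Assume $0<|F|<1$ and let $L$ be large. Put
\[
F_L=\{\nu\in\Z_L^d:\nu/L\in F\},\qquad\omega(v)=\#\{\nu\in F_L:\nu+v\notin F_L\}.
\]
The function $\omega$ is subadditive, and its mean over $\Z_L^d$ is $\#F_L(1-\#F_L/L^d)\gtrsim L^d$. Hence $\omega(t_0\mathbf e)\gtrsim L^d$ for some coordinate vector $\mathbf e$ and some $0<t_0<L$. The hypothesis on $\partial F$ gives $\omega(\mathbf e)\lesssim L^{d-1}$. Division with remainder yields $\omega(t_0\mathbf e)\le(L/t)\,\omega(t\mathbf e)+t\,\omega(\mathbf e)$. Therefore
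\[
\omega(t\mathbf e)\gtrsim tL^{d-1},\qquad1\le t\le cL.
\]
Let $\chi$ be the indicator function of the slab $\{x\cdot\mathbf e<s\}$, and let $S=\chi P_L\chi$ be the corresponding concentration operator. Then
\[
\tr(S-S^2)=\|(I-P_L)\chi P_L\|_2^2=\sum_{t=1}^{L-1}\frac{\sin^2(\pi ts/L)}{L^2\sin^2(\pi t/L)}\,\omega(t\mathbf e).
\]
The mean of the fraction over $s\in\{0,\dots,L-1\}$ is at least $1/(2\pi^2t^2)$. So we can choose $s$ with $\tr(S-S^2)\gtrsim L^{d-1}\log L$.

\smallskip\noindent\textbf{Step 3} (Lower bound).
Let $\lambda_j$ be the eigenvalues of $S$. The squared Schmidt coefficients of $\Psi_L$ with respect to the slab are the products $\prod_{j\in J}\lambda_j\prod_{j\notin J}(1-\lambda_j)$ \cite{Pe}. Each is at most
\[
\prod_j\max\{\lambda_j,1-\lambda_j\}\le\exp\big(-\tr(S-S^2)\big).
\]
A PEPS of bond dimension $D$ has Schmidt rank at most $D^{L^{d-1}}$. If it lies within $1/2$ of $\Psi_L$, the Eckart--Young theorem gives
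\[
3/4\le D^{L^{d-1}}\exp(-cL^{d-1}\log L).
\]
For large $L$ this forces $D\ge L^{c/2}$.
\end{proof}

\section{Hamiltonians of finite range}\label{sec:ham}

For $\xi\in\R^d$, write $\mathbb D(\xi,r)=\{\zeta\in\C^d:\max_i|\zeta_i-\xi_i|<r\}$.

\begin{lemma}\label{lem:trig}
Let $f\ne0$ be a trigonometric polynomial of degree at most $s$ in each variable. For all sufficiently small $r>0$, the following hold, with constants depending on $s$ and $d$.
\begin{enumerate}
\item[(a)] For every $\xi\in\R^d$, one has $\sup_{\mathbb D(\xi,r)}|f|\lesssim\sup_{\mathbb D(\xi,r)\cap\R^d}|f|$.
\item[(b)] For $\xi\in[0,1)^d$ outside a set of measure $\lesssim r$, one has $f(\xi)\neq0$ and $|f-f(\xi)|\le|f(\xi)|/2$ on $\mathbb D(\xi,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Interpolate in the variable $i$ at $2s+1$ equally spaced nodes $t_j$ spanning $[\xi_i,\xi_i+r/2]$. The Lagrange basis functions
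\[
\prod_{l\ne j}\frac{\sin\pi(\zeta_i-t_l)}{\sin\pi(t_j-t_l)}
\]
are uniformly bounded for $|\zeta_i-\xi_i|<r$. Doing this in each variable proves (a).

(b) In one variable, a non-zero trigonometric polynomial $g$ of degree at most $s$ is a multiple of $z^{-s}\prod_l(z-z_l)$, with $z=e^{2\pi i\xi}$ and at most $2s$ factors. Hence $|g'/g|\le2\pi(s+\sum_l|z-z_l|^{-1})$. By Fubini's theorem, in $d$ variables the set $\{|\partial_ig|>t|g|\}$ has measure $\lesssim1/t$ for large $t$.

Apply this to $g=\partial^\alpha f$ for all $\alpha\in\{0,\dots,2s\}^d$ and all $i$. Outside a set of measure $\lesssim1/t$, we obtain $f(\xi)\ne0$ and
\[
|\partial^\alpha f(\xi)|\le t^{|\alpha|}|f(\xi)|
\]
for these $\alpha$. On trigonometric polynomials of degree at most $s$, the operator $\partial_i^{2s+1}$ is a fixed linear combination of lower powers of $\partial_i$. So, for large $t$, the inequality extends by induction to every $\alpha$. With $t=1/(4dr)$, Taylor's formula gives $|f-f(\xi)|\le(e^{1/4}-1)|f(\xi)|$ on $\mathbb D(\xi,r)$.
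\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Proposition~\ref{prop:state}, it suffices to show that $P$ is regular. The trigonometric polynomials form a unique factorization domain. Over this ring, let $\pi(t,\xi)$ be the product of the distinct monic irreducible factors of $t\det(t-h(\xi))$. Its discriminant $\Delta(\xi)$ is a non-zero trigonometric polynomial. For every $\xi$, the roots of $\pi(\cdot,\xi)$ are $0$ and the eigenvalues of $h(\xi)$.

Let $k$ be large and $r=4\cdot2^{-k}$. By Lemma~\ref{lem:trig}(b), all but $\lesssim2^{k(d-1)}$ cubes $Q\in\DD_k$ contain a point $\xi$ such that
\begin{equation}\label{flat}
0<\tfrac12|\Delta(\xi)|\le|\Delta|\le\tfrac32|\Delta(\xi)|\qquad\text{on }\mathbb D=\mathbb D(\xi,r).
\end{equation}
We show that every such cube is good.

On $\mathbb D$, the roots of $\pi$ are distinct holomorphic functions $\lambda_0=0,\lambda_1,\dots,\lambda_J$, with $J\le b$. Define the holomorphic matrix functions
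\[
P_j=\prod_{i\ne j}\frac{h-\lambda_i}{\lambda_j-\lambda_i},\qquad0\le j\le J.
\]
On $\mathbb D\cap\R^d$ these are the spectral projections of $h$, and $\lambda_1,\dots,\lambda_J$ are real and have constant signs. So $P$ agrees there with the sum of a fixed subfamily of the $P_j$.

To bound the $P_j$ at complex points, fix a matrix position and let $f_j$ be the corresponding entry of $P_j$. Since $\Delta=\pm\prod_j\prod_{i\ne j}(\lambda_j-\lambda_i)$, the coefficients $g_l$ in
\[
\Delta\prod_{j=0}^J(t-f_j)=\sum_lg_l\,t^l
\]
are polynomials in the entries of $h$ and in the $\lambda_j$, symmetric in the latter. They are therefore trigonometric polynomials, with degrees bounded in terms of $h$. On $\mathbb D\cap\R^d$ we have $|f_j|\le1$, and so $|g_l|\lesssim|\Delta(\xi)|$. By Lemma~\ref{lem:trig}(a), the same bound holds on $\mathbb D$. By \eqref{flat}, the monic polynomial $\prod_j(t-f_j)$ then has coefficients $\lesssim1$ on $\mathbb D$, and hence $|f_j|\lesssim1$ there.

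Thus $P$ has a holomorphic extension to $\mathbb D$ of norm $\lesssim1$. Since $3Q\subseteq\mathbb D(\xi,r/2)$, Cauchy's estimates give \eqref{good} with $A=A(h)$. Enlarging $A$ takes care of the finitely many small $k$.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Remark~\ref{rem}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
It is enough to obtain an error $\lesssim\delta L^d$ and then rescale $\delta$. We use that $\|\sum Y(\alpha,\beta)c_\alpha^*c_\beta\|\le\|Y\|_1$ for every matrix $Y$. In particular, $\|H_L\|\lesssim L^d$. Let $\ell=\lceil1/\delta\rceil$. If $L\le\ell^2$, apply Theorem~\ref{th2} with $\eps=\delta$ and normalize.

Otherwise, place $\lfloor L/\ell\rfloor^d$ disjoint copies of $\Lambda_\ell$ in $\Lambda_L$. Let $h'$ act as $h_\ell$ on each copy and as $0$ on the remaining sites, and let $H'$ be the associated quadratic Hamiltonian. Since $h$ has finite range, $h_L-h'$ has $\lesssim L^d/\ell$ non-zero rows. Its norm is bounded, so $\|H_L-H'\|\lesssim\delta L^d$.

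On each copy take a normalized PEPS approximation of $\Psi_\ell$, given by Theorem~\ref{th2} with $\eps=\delta$, and take the vacuum elsewhere. The product is a PEPS of bond dimension at most $(\ell/\delta)^C$. Its $H'$-energy exceeds the minimum by $\lesssim\delta L^d$, and so the same holds for $H_L$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem}]
Use $2b$ Majorana operators $\gamma_\alpha$ per site. Up to a constant, the Hamiltonian is $\frac i4\sum Y_L(\alpha,\beta)\gamma_\alpha\gamma_\beta$, where $Y_L$ is real and antisymmetric and its symbol is a trigonometric polynomial. Let $\Psi$ be the unique ground state. Take a second copy of the system, with operators $\gamma'_\alpha$, and put $c_\alpha=(\gamma_\alpha+i\gamma'_\alpha)/2$. The sum of the two Hamiltonians is $\sum iY_L(\alpha,\beta)c_\alpha^*c_\beta$, and its unique ground state is $\Psi\otimes\Psi$.

At each site, the operators $c_\alpha,c_\alpha^*$ generate the same graded algebra as $\gamma_\alpha,\gamma'_\alpha$. The two Fock representations thus differ by a product of on-site unitaries of definite parity, which preserves PEPS and their bond dimension. Theorem~\ref{th2}, with $h=iY$, gives an approximation of $\Psi\otimes\Psi$. Lemma~\ref{lem:drop} then gives one of $\Psi$.
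\end{proof}

\end{document}
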